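\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\PR}{\mathcal{P}_{\mathcal{R}}}
\newcommand{\PT}{\mathcal{P}_{T}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Single field inflation models with arbitrary running and an exact bound on the field excursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simple inflaton potentials which fit the spectral index $n_s$ with a large tensor-to-scalar ratio $r$ give neither a large running $n_s'$ nor a sub-Planckian field excursion $\Delta\phi$. The known lower bounds on $\Delta\phi$ assume a slowly varying background, so they do not decide what a general potential can do. We derive a bound for canonical single field inflation which uses no slow-roll approximation. If the scalar spectrum is below $P_0$ for $k_1\le k\le k_2$ and below $P_m$ on smaller scales, the minimal excursion at small $r$ is $\sqrt{r/8}\,[\ln(k_2/k_1)-\ln\ln(P_m/P_0)+O(1)]M_{pl}$, with $r$ measured relative to $P_0$. The lower bound is explicit and holds for every $r$. The upper bound comes from models which can have any prescribed $n_s$ and $n_s'$. Without the small scale condition, linear theory allows any $n_s$, $n_s'$ and $r$ with an arbitrarily small excursion.
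\end{abstract}

\maketitle

\section{Introduction}

The anisotropies of the cosmic microwave background (CMB) are well explained by vacuum fluctuations stretched during inflation~\cite{inflation}. The same mechanism produces gravitational waves. The B-mode signal which BICEP2 interpreted as $r\simeq0.2$ was later found to be compatible with dust~\cite{dust}, and the present CMB data give $n_s=0.9682\pm0.0032$ and the 95\% limit $r<0.034$~\cite{Balkenhol}. A running $n_s'=dn_s/d\ln k$ of order $10^{-2}$ is still allowed~\cite{Cheslog}, and the coming experiments aim at an error of $10^{-3}$ on $r$~\cite{Balkenhol}.

A detection of $r$ would be converted into a field range through the Lyth bound $\Delta\phi\gtrsim\Delta N\sqrt{r/8}\,M_{pl}$~\cite{Lyth}. Gao, Gong, Li and Tian~\cite{GGLT} therefore asked three things of a model: (C-1) the observed $n_s$ together with a large $r$, (C-2) a large running, and (C-3) a sub-Planckian excursion. They found that the potentials $\phi^n{\rm sech}(\phi/M)$ and $\phi^n{\rm sech}^2(\phi/M)$ meet only (C-1), and left the general question open. Modulated and polynomial potentials can meet (C-1) and (C-2) together~\cite{Czerny,GGL}, and the excursion can be shortened if the slow-roll parameter $\epsilon$ is not monotonic~\cite{BenDayan,Hotchkiss}.

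How far it can be shortened has only been studied under approximations. The refinements of the Lyth bound in Refs.~\cite{EKP,GB,Yang,Antusch} use slow roll. The bounds of Baumann and Green~\cite{BG} cover general kinetic terms, but they assume that the modes evolve adiabatically until they freeze. Gao, Gong and Li~\cite{GGL} proposed $\Delta\phi>\sqrt{r/2}\,M_{pl}$ for all single field models, from an estimate of the mean of the slow-roll parameters. The inequality of Ref.~\cite{Kinney} is exact, but it is an upper bound for a non-attractor phase and does not involve $r$. The difficulty is that $r=16\epsilon$ fails for potentials with steps, resonances or ultra-slow-roll phases. To our knowledge, no lower bound has been proved which covers all of them.

In this paper, we will treat the three criteria for arbitrary potentials, with the exact background and the exact linear mode equations. There are three results.

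Firstly, we prove the lower bound (\ref{main}) on $\Delta\phi$. Its inputs are the tensor amplitude at one scale and upper limits on the scalar spectrum. For representative limits it reads $\Delta\phi\ge\sqrt2\ln(1+1.4\sqrt r)M_{pl}$, whatever the running.

Secondly, we construct models with any prescribed smooth spectrum on the observed scales which obey the upper bound (\ref{upper}) for small $r$. For a flat spectrum the two bounds differ by a bounded number of e-folds, and this gives the minimal excursion (\ref{sharp}).

Lastly, we show that in linear theory (C-1), (C-2) and (C-3) can be met together for any $r$ if the power on small scales is left free. So no bound in terms of $r$, $n_s$ and $n_s'$ alone holds for all potentials.

\section{Inflation Beyond Slow Roll}
\label{sec2}

We consider a canonical scalar field in Einstein gravity in a flat universe, and set $M_{pl}=(8\pi G)^{-1/2}=1$. Let $x=\tau_e-\tau$ be the conformal time remaining before the end of inflation. A prime denotes $d/dx$, except in $n_s'$. We define
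\begin{equation}
\epsilon=-\frac{\dot H}{H^2},\quad z=a\sqrt{2\epsilon},\quad \cH=aH,\quad k_e=\cH(0).
\end{equation}
The exact background equations are
\begin{gather}
\label{bg1}
(1/a)'=H,\qquad (1/H)'=-z^2/(2a),\\
\label{bg2}
(1/\cH)'=1-\epsilon,\quad |\phi'|=zH,\quad V=(3-\epsilon)H^2.
\end{gather}
We make two assumptions.

(A-1) The function $z$ is twice continuously differentiable and $0<\epsilon\le1$ for $0\le x<\infty$. That is, the universe inflates and the inflaton does not turn around.

(A-2) The perturbations are linear and start in the Bunch-Davies vacuum. For this vacuum to be defined, $z'/z$ and $\cH$ tend to zero as $x\to\infty$, and $q=z(1/z)''$ and $q_T=a(1/a)''=\epsilon\cH^2$ are absolutely integrable.

No restriction is placed on how fast $\epsilon$ varies.

The curvature perturbation obeys $(z^2\mathcal{R}_k')'+k^2z^2\mathcal{R}_k=0$, so $v=z\mathcal{R}_k'$ obeys
\begin{equation}
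\label{veq}
v''+(k^2-q)v=0.
\end{equation}
Let $v_k$ be the real solution with $zv_k=1$ and $(zv_k)'=0$ at $x=0$. In particular $v_0=1/z$. For $k>0$ the quantity $E_k=k^2v_k^2+v_k'^2$ satisfies
\begin{equation}
\label{Eeq}
|E_k'|=2|qv_kv_k'|\le|q|E_k/k,
\end{equation}
so it has a positive limit. The Wronskian of $v_k$ and $z\mathcal{R}_k'$ equals $-k^2\mathcal{R}_k(0)$ at $x=0$. In the far past $z\mathcal{R}_k'\to i\sqrt{k/2}\,e^{ikx}$, so its squared modulus is $kE_k(\infty)/2$. The scalar power spectrum at the end of inflation is thus
\begin{equation}
\label{spec}
\PR(k)=\frac{k^3}{2\pi^2}|\mathcal{R}_k(0)|^2=\frac{E_k(\infty)}{4\pi^2}.
\end{equation}
This is a form of the known relation between the spectrum and the Jost function~\cite{Habib,Mastache}.

We use two standard facts about Eq.~(\ref{veq}) with this boundary condition. The first is that for integrable $q$ the positive spectrum is purely absolutely continuous, with the measure $2k^2dk/[\pi E_k(\infty)]$~\cite{Titchmarsh}. Here there is no other contribution, because the quadratic form of the operator is $\int z^{-2}[(zv)']^2dx\ge0$, and $1/z\ge1/[\sqrt2a(0)]$ is not square integrable. Hence the transform $\hat g(k)=\int_0^\infty gv_k\,dx$ obeys
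\begin{equation}
\label{parseval}
\int_0^\infty g^2dx=\int_0^\infty\hat g^2d\rho,\qquad d\rho=\frac{k^2dk}{2\pi^3\PR(k)},
\end{equation}
and the quadratic form of $g$ equals $\int k^2\hat g^2d\rho$.

The second fact is that $v_k(x)/v_k(0)=\cos kx+\int_0^xK(x,t)\cos kt\,dt$ with a continuous kernel $K$~\cite{Marchenko}. This Volterra operator is invertible. By the Paley-Wiener theorem, the transforms of the square integrable functions supported on $[0,x]$ are therefore exactly the even entire functions of exponential type at most $x$ which are square integrable on the real axis. We call this class $PW_x$. The restriction on the type expresses that the perturbations propagate at the speed of light.

Now define
\begin{equation}
W(x)=\int_0^x\frac{dt}{z^2(t)},\qquad m(x)=\int_x^\infty z^2(t)\,dt,
\end{equation}
and $F_x(k)=\int_0^x(v_k/z)\,dt$. Then $F_x\in PW_x$, and Eq.~(\ref{parseval}) gives the sum rule
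\begin{equation}
\label{sum}
\int_0^\infty\frac{k^2F_x^2(k)}{2\pi^3\PR(k)}\,dk=W(x)=F_x(0).
\end{equation}

There is also a dual inequality. Let $F=\hat g\in PW_x$ be real with $F(0)=1$, and let $Y>x$. Define $\psi$ by $z\psi=1$ on $[0,x]$, by $z\psi=\int_t^Yz^2/\int_x^Yz^2$ at $t\in[x,Y]$, and by $\psi=0$ beyond $Y$. Then $\int F\hat\psi\,d\rho=\int g\psi\,dt=F(0)=1$, while the quadratic form gives $\int k^2\hat\psi^2d\rho=1/\int_x^Yz^2$. Applying the Cauchy-Schwarz inequality and letting $Y\to\infty$, we get
\begin{equation}
\label{dual}
m(x)\le\int_0^\infty\frac{F^2(k)}{2\pi^3\PR(k)}\,dk.
\end{equation}
Extremal relations of this kind are familiar from Krein's theory of strings~\cite{Dym}. They depend only on the function $z(x)$.

Next we bound the tensor spectrum. It follows from Eq.~(\ref{veq}) with $z$ replaced by $a$, and equals $\PT=2E_k(\infty)/\pi^2$. Put $p=av_k$, $\beta=-p'/k$ and $y=k/\cH$. Then $p(0)=1$, $\beta(0)=0$, $\beta'=kp-2\cH\beta$ and $y'=k(1-\epsilon)\ge0$. Direct substitution gives
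\begin{gather}
E_k=H^2R,\qquad R=y^2p^2+(p-y\beta)^2,\\
\label{Req}
R'=-2k\epsilon\,[\,y(p^2+\beta^2)-p\beta\,].
\end{gather}
The bracket is non-negative for $y\ge1/2$. For $y<1/2$, the ratio $n=\beta/p$ starts from zero and obeys $n'=k(1-2n/y+n^2)$. We have $n'>0$ at $n=0$, and $n'=k(y^2-1)<y'$ at $n=y$. So $0\le n\le y$, and the bracket is again non-negative. Therefore $R\le R(0)=1+k^2/k_e^2$ at all times.

Inside the horizon we use
\begin{equation}
Q=E_k-\cH^2v_k^2=\frac{k^2(p^2+\beta^2)-2k\cH p\beta}{a^2}.
\end{equation}
It satisfies $Q'=-2k\cH'p\beta/a^2$ and $Q\ge k(k-\cH)(p^2+\beta^2)/a^2$. Since $\cH'\le0$, we have $Q'\le-\cH'Q/(k-\cH)$ for $\cH<k$, so $Q/(k-\cH)$ does not increase with $x$. Let $x_1$ be the time when a scale $k_1<k$ leaves the horizon, $\cH(x_1)=k_1$, and let $H_1=H(x_1)$. Using $Q(\infty)=E_k(\infty)$ and $Q(x_1)\le H_1^2R(0)$, we obtain
\begin{equation}
\label{tensor}
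\PT(k)\le\frac{2H_1^2}{\pi^2}\,\frac{1+k^2/k_e^2}{1-k_1/k}.
\end{equation}

\section{Single Field Inflation Models with Arbitrary Potentials}

\subsection{Lower Bound on the Field Excursion}

Our last assumption concerns only the scalar spectrum.

(A-3) There are constants $P_m\ge P_0$ such that
\begin{equation}
\label{ceiling}
\PR(k)\le\begin{cases}P_0,&k_1\le k\le k_2,\\ P_m(1+k^2/k_e^2),&k>k_2.\end{cases}
\end{equation}

The window $[k_1,k_2]$ is the observed range, and nothing is assumed for $k<k_1$. The factor $1+k^2/k_e^2$ allows for the vacuum fluctuations of the modes which never leave the horizon. We take a pivot scale $k_1<k_*\le k_2$ and write $A_s=\PR(k_*)$ and $A_T=\PT(k_*)=rA_s$. The excursion is counted from the horizon exit of $k_1$, so $\Delta\phi=|\phi(x_1)-\phi(0)|$.

To remove the poorly constrained small scales from the sum rule, we multiply $F_x$ by
\begin{equation}
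M(k)=\frac{\cos\big(\Lambda\sqrt{k^2/k_2^2-1}\big)}{\cosh\Lambda}\,\frac{\sin(\sqrt3k/k_e)}{\sqrt3k/k_e},
\end{equation}
where $\cosh\Lambda=\sqrt{P_m/P_0}$. The first factor is the Dolph-Chebyshev function of antenna theory~\cite{Dolph}. The function $M$ is even and entire, $M(0)=1$, and its exponential type is
\begin{equation}
x_0=\Lambda/k_2+\sqrt3/k_e.
\end{equation}
We suppose that the window is wide enough for $k_1x_0\le2/3$.

Note that $\sin^2u/u^2\le1/(1+u^2/3)$. Indeed, $\csc^2u\ge u^{-2}+1/3$ follows from the Laurent series for $|u|<\pi$, and it is obvious for $u^2\ge3/2$. Thus (A-3) implies $M^2\le P_0/\PR$ for all $k\ge k_1$. With $G=MF_x$, Eq.~(\ref{sum}) gives
\begin{equation}
\label{high}
\int_{k_1}^\infty k^2G^2dk\le2\pi^3P_0W(x).
\end{equation}

The function $kG$ is odd, square integrable and of type at most $X=x+x_0$. So $kG=\int_0^Xh(t)\sin kt\,dt$ for some $h$, and $I\equiv\int_0^\infty k^2G^2dk=(\pi/2)\int_0^Xh^2dt$. From $|\sin kt|\le kt$ and the Cauchy-Schwarz inequality,
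\begin{equation}
\label{point}
G^2(k)\le\frac{2X^3}{3\pi}I\qquad(k\ge0).
\end{equation}
The modes $k<k_1$ therefore contribute at most $\lambda k_1^3X^3I$ to $I$, where $\lambda=2/(9\pi)$. By Eq.~(\ref{high}), $(1-\lambda k_1^3X^3)I\le2\pi^3P_0W$. Putting $k=0$ in Eq.~(\ref{point}) and using $G(0)=W$, we find for $X\le1/k_1$
\begin{equation}
\label{Wbound}
W(x)\le\frac{X^3}{3c^2(1-\lambda k_1^3X^3)},\qquad c=\frac{1}{2\pi\sqrt{P_0}}.
\end{equation}
This replaces the slow-roll formula $\PR=H^2/(8\pi^2\epsilon)$. The parameter $\epsilon$ may be arbitrarily small at a given time, but a weighted mean of $1/\epsilon$ is bounded.

We now turn Eq.~(\ref{Wbound}) into a bound on $\int z\,dx$. Let $\bar z=c/\max(X,3x_0/2)$, $x_a=1/k_1-x_0$ and $\ell=\ln[2/(3k_1x_0)]$. The inequality of the arithmetic and geometric means gives
\begin{equation}
z\ge\tfrac32\bar z-\tfrac12\bar z^3/z^2=\tfrac32\bar z-\tfrac12\bar z^3W'.
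\end{equation}
We have $\int_0^{x_a}\bar z\,dx=c(\ell+1/3)$. Because $\bar z$ is non-increasing and $W(0)=0$, integration by parts and Eq.~(\ref{Wbound}) give
\begin{align}
\frac1c\int_0^{x_a}\bar z^3W'dx&\le\frac{1}{3(1-\lambda)}+\int_{3x_0/2}^{1/k_1}\frac{dX}{X(1-\lambda k_1^3X^3)}\nonumber\\
&\le\frac{1}{3(1-\lambda)}+\ell-\frac13\ln(1-\lambda).
\end{align}
With $\lambda=0.07074$, these combine to $\int_0^{x_a}z\,dx\ge c(\ell+0.308)$. By Eq.~(\ref{bg2}), $x_1\ge1/k_1-1/k_e\ge x_a$. Since $\ln(3/2)-0.308<0.1$, we get
\begin{equation}
\label{Z}
\int_0^{x_1}z\,dx\ge\frac{N_w}{2\pi\sqrt{P_0}},
\end{equation}
where $N_w=-\ln(k_1x_0)-0.1$, that is
\begin{equation}
\label{Nw}
N_w=\ln\frac{k_2}{k_1}-\ln\bigg({\rm arccosh}\sqrt{\frac{P_m}{P_0}}+\frac{\sqrt3k_2}{k_e}\bigg)-0.1.
\end{equation}

The left hand side of Eq.~(\ref{Z}) equals $\int|d\phi|/H$. From $|d\ln H/d\phi|=\sqrt{\epsilon/2}\le1/\sqrt2$, it is at most $\sqrt2(e^{\Delta\phi/\sqrt2}-1)/H_1$. We eliminate $H_1$ with Eq.~(\ref{tensor}) at $k=k_*$. Therefore, {\em every model which satisfies (A-1)--(A-3) with $k_1x_0\le2/3$ obeys}
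\begin{gather}
\label{main}
\Delta\phi\ge\sqrt2\,\ln\big(1+B/\sqrt2\big),\\
B=N_w\left[\frac{r}{8}\,\frac{A_s}{P_0}\,\frac{1-k_1/k_*}{1+k_*^2/k_e^2}\right]^{1/2}.\nonumber
\end{gather}
For small $r$ the right hand side is $B[1-O(B)]$. The tilt and the running enter only through the maximum $P_0$.

For example, take $k_1=2\times10^{-4}$, $k_*=0.05$ and $k_2=2$ in units of ${\rm Mpc}^{-1}$, which spans the CMB and Lyman-$\alpha$ scales~\cite{Planck,Bird}. We take $A_s=2.1\times10^{-9}$, the representative limit $P_0=3\times10^{-9}$, and the very weak condition $P_m=1$. The terms with $k_e$ are negligible. Then $\Lambda=10.5$, $N_w>6.75$, $B>1.99\sqrt r$, and
\begin{equation}
\label{numbers}
\Delta\phi\ge\sqrt2\,\ln\big(1+1.4\sqrt r\big).
\end{equation}
For $r=0.2$, $0.034$, $0.01$ and $0.003$, we get $\Delta\phi>0.68$, $0.32$, $0.18$ and $0.10$, respectively. These values are more than twice the estimate $\sqrt{r/2}$ of Ref.~\cite{GGL}. If the excursion is counted from $k_1=0.002\,{\rm Mpc}^{-1}$, as in that work, the coefficient $1.4$ becomes $0.9$. The bound then still exceeds $\sqrt{r/2}$ by 50\% for $r\le0.2$.

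\subsection{Inflaton Potentials}
\label{potentials}

To see how good the bound is, we need models with a given spectrum. The use of inverse scattering for this purpose goes back to Ref.~\cite{Habib}. Let $P(k)$ be smooth, even and positive, and equal to $P_\infty(1+k^2/\kappa^2)$ for large $k$, with constants $P_\infty,\kappa>0$. Put $|J|^2=P/[P_\infty(1+k^2/\kappa^2)]$, so that $\ln|J|$ is smooth and has compact support.

We use the following case of the Gel'fand-Levitan-Marchenko theorem~\cite{Marchenko,Chadan}. For such $|J|$ there is a smooth real function $U$ on $[0,\infty)$, with $\int(1+x)|U|dx<\infty$ and no bound states, such that the solution of
\begin{equation}
u_k''+(k^2-U)u_k=0,\quad u_k(0)=0,\quad u_k'(0)=1
\end{equation}
has $k^2u_k^2+u_k'^2\to|J(k)|^2$ as $x\to\infty$ for all $k\ge0$. The scattering data are $J(-k)/J(k)$, where $J$ is analytic without zeros in the upper half plane and $J(\infty)=1$. The hypotheses of the theorem hold because the Fourier transform of $1-J(-k)/J(k)$ is smooth and rapidly decreasing on each half line.

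A Darboux transformation gives the boundary condition of Sec.~\ref{sec2}. Let $f\sim e^{-\kappa x}$ solve $f''=(U+\kappa^2)f$. It is positive because there are no bound states. The function $w=-f'/f$ obeys $w'=w^2-\kappa^2-U$. The integral equation for $f$ gives $w-\kappa=O(\int_x^\infty e^{-2\kappa(t-x)}|U|dt)$, which is integrable and $o(1/x)$. Then $\tilde u_k=u_k'+wu_k$ solves Eq.~(\ref{veq}) with the integrable function $q=U+2w'$, and
\begin{gather}
\tilde u_k(0)=1,\qquad\tilde u_k'(0)=w(0),\nonumber\\
k^2\tilde u_k^2+\tilde u_k'^2\to(k^2+\kappa^2)|J|^2.
\end{gather}
Moreover $\tilde u_0>0$, since $f\tilde u_0$ tends to zero and has the negative derivative $-\kappa^2fu_0$. By Eq.~(\ref{spec}), the function
\begin{equation}
\label{zmodel}
z=\frac{\kappa}{2\pi\sqrt{P_\infty}\,\tilde u_0}
\end{equation}
has exactly the spectrum $\PR=P$. At large $x$, both $z$ and $z'/z$ are $O(1/x)$.

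To keep $H$ finite in the infinite past, we multiply $z$ by $\chi(x/x_f)$. Here $\chi$ is smooth, $0<\chi\le1$, $\chi(t)=1$ for $t\le1$, and $\chi(t)=1/t$ for $t\ge2$. This changes $q$ by $O(x^{-2})$, and only for $x>x_f$. By Eq.~(\ref{Eeq}), the relative change of $\PR$ tends to zero as $x_f\to\infty$, uniformly for $k\ge k_1$. Now $z=O(x^{-2})$.

Given such a $z$, we integrate Eq.~(\ref{bg1}) from $H(0)=H_e$ and $a(0)=k_e/H_e$. With $\xi=x+1/k_e$, define
\begin{equation}
\label{delta}
\delta=H_e^2\max\Big\{\int_0^\infty z^2\xi\,dx,\ \sup_xz^2\xi^2\Big\}.
\end{equation}
As long as $H\le2H_e$ we have $1/a\le2H_e\xi$, and hence
\begin{equation}
\label{small}
H_e\le H\le H_e/(1-\delta),\qquad\epsilon\le2\delta.
\end{equation}
So for $\delta<1/2$ the solution exists for all $x$ and satisfies (A-1) and (A-2). The field $\phi(x)$ is monotonic, and Eq.~(\ref{bg2}) defines a smooth positive potential $V(\phi)$ for which this background is an exact solution. Inflation is to be ended at $x=0$ by a separate mechanism, as in hybrid models.

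For the tensor modes, Eq.~(\ref{Req}) with $0\le\beta/p\le y$ gives $R'/R=O(k\delta)$ while $y\le1/2$, which lasts for a conformal time $O(1/k)$. Over the range $y\ge1/2$ we have $\int q_T\,dx/k=O(\delta)$, and Eq.~(\ref{Eeq}) applies. Thus, uniformly in $k$ and $k_e$,
\begin{equation}
\label{PTmodel}
\PT(k)=\frac{2H_e^2}{\pi^2}\Big(1+\frac{k^2}{k_e^2}\Big)[1+O(\delta)].
\end{equation}
The scalar spectrum does not depend on $H_e$, so every sufficiently small $r$ is obtained by varying $H_e$.

\subsection{Models with the Minimal Excursion}

Choose any smooth spectrum in the window with $P_1\le P<P_0\le P_m/2$, for instance
\begin{equation}
\label{running}
P(k)=A_s(k/k_*)^{n_s-1+n_s'\ln(k/k_*)/2}
\end{equation}
with arbitrary $n_s$ and $n_s'$. Take $\kappa=k_e$, $P_\infty=P_m/2$ and $k_3=2k_2$. Extend $P$ so that $P_1\le P\le P_\infty(1+k^2/k_e^2)$ for all $k$, with equality on the right for $k\ge k_3$. The model of Sec.~\ref{potentials} then satisfies (A-3) for large $x_f$. Define
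\begin{equation}
e^{2L}=\frac{P_\infty}{P_1},\quad c_1=\frac{1}{2\pi\sqrt{P_1}},\quad N=\ln\frac{k_e}{k_1},
\end{equation}
and suppose that
\begin{equation}
\label{range}
\ln(1.5N+3.5)\le L\le k_3/k_1.
\end{equation}
For $N=60$ e-folds, the first inequality holds if $P_m\ge2\times10^4P_1$.

Since $\chi\le1$, it is enough to bound the integral of the function (\ref{zmodel}). The test function $F=\sin(kx)/(kx)$ in Eq.~(\ref{dual}) gives two bounds,
\begin{gather}
\label{m1}
m(x)\le c_1^2/x,\\
\label{m2}
m(x)\le c_1^2\big[2k_3/\pi+e^{-2L}\min(1/x,k_e)\big].
\end{gather}

For $Lk_3x\ge1$ there is a better choice. Let $\nu$ be the largest odd integer not exceeding $\sqrt{Lk_3x}$, let $T_\nu$ be the Chebyshev polynomial, and take
\begin{equation}
F=\pm\frac{T_\nu(t)}{\nu t}\left[\frac{\sin(kx/\nu)}{kx/\nu}\right]^\nu,\qquad t=\frac{k}{k_3},
\end{equation}
with the sign fixed by $F(0)=1$. For $t=\sin\vartheta\le1$ we have $|F|\le|\sin\nu\vartheta|/(\nu\sin\vartheta)$, so Fej\'er's integral gives $\int_0^{k_3}F^2dk\le\pi k_3/(2\nu)$. For $t\ge1$ we use $T_\nu(t)\le2^{\nu-1}t^\nu$ and find
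\begin{equation}
2\nu t|F|\le\Big(\frac{2\nu}{k_3x}\Big)^\nu\le\Big(\frac{2L}{\nu}\Big)^\nu\le e^{2L/e}<e^L.
\end{equation}
So $F\in PW_x$, and Eq.~(\ref{dual}) gives $m\le c_1^2(k_3/\nu)[1+1/(2\pi\nu)]$. We insert $\nu>\sqrt{Lk_3x}/3$, and use Eq.~(\ref{m2}) when $Lk_3x<1$. For all $x>0$ the result is
\begin{equation}
\label{m3}
m(x)\le c_1^2\Big[4\sqrt{k_3/(Lx)}+e^{-2L}\min(1/x,k_e)\Big].
\end{equation}

Let $x_b=L/k_3$. We apply $\int_x^{2x}z\,dt\le\sqrt{xm(x)}$ at $x=2^{-j}x_b$ for $j=1,2,\dots$. In units of $c_1$, the first term of Eq.~(\ref{m3}) contributes at most $2\sum_j2^{-j/4}<10.6$. In the second term, at most $1.5N$ of the points have $k_ex\ge1$, and the others give a geometric series with sum below $3.5$. By Eq.~(\ref{range}),
\begin{equation}
\int_0^{x_b}z\,dx\le c_1\big[10.6+(1.5N+3.5)e^{-L}\big]\le11.6\,c_1.
\end{equation}
For $x>x_b$ we use $2z\le c_1/x+xz^2/c_1$. Integrating $xz^2=-xm'$ by parts and using Eq.~(\ref{m1}), we get
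\begin{equation}
\int_{x_b}^{1/k_1}z\,dx\le c_1\Big[\ln\frac{k_3}{k_1L}+\frac12\Big].
\end{equation}

As $H_e\to0$ we have $\delta\to0$ and $x_1\to1/k_1-1/k_e$. Also $\Delta\phi=\int_0^{x_1}zH\,dx$, and $11.6+0.5+\ln2<13$. It follows from Eqs.~(\ref{small}) and (\ref{PTmodel}) that {\em for any given accuracy and all sufficiently small $r$, there is a model satisfying (A-1)--(A-3) which reproduces the chosen spectrum in the window to that accuracy and has}
\begin{equation}
\label{upper}
\Delta\phi\le\sqrt{\frac{rA_s}{8P_1}}\left[\ln\frac{k_2}{k_1}-\ln L+13\right].
\end{equation}

Now take a flat spectrum with $P_1$ just below $P_0$, so that $\Lambda=L+O(1)$. Suppose that $k_1x_0\le2/3$, and that $k_*/k_1$ and $k_e/k_2$ are at least $\ln(k_2/k_1)$. Then Eqs.~(\ref{main}) and (\ref{upper}) agree up to an additive constant. Among all models satisfying (A-1)--(A-3) with a given, sufficiently small $A_T$,
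\begin{equation}
\label{sharp}
\inf\Delta\phi=\sqrt{\frac{A_T}{8P_0}}\left[\ln\frac{k_2}{k_1}-\ln\ln\frac{P_m}{P_0}+O(1)\right],
\end{equation}
where the last term is bounded by an absolute constant. Both the coefficient of $\ln(k_2/k_1)$ and the double logarithm in our bound are therefore optimal.

\subsection{Models without the Small Scale Condition}

Finally we drop the second line of Eq.~(\ref{ceiling}) and allow any $r$. Let $z_0(s)=O(s^{-2})$ be a function from Sec.~\ref{potentials} which reproduces the spectrum (\ref{running}) in the window. Choose $S$ large and $\theta_0$ small. Let $\sigma(s)$ be smooth and non-increasing, equal to $(1-\theta_0^4)^{1/2}$ for $s\le S$ and to zero for $s\ge(1+\theta_0)S$. We define a new model by
\begin{gather}
\theta=(1-\sigma^2)^{1/4},\qquad\mu=1+\sigma\cos\Omega s,\nonumber\\
x=\int_0^s\theta\,ds,\qquad z^2=\frac{\mu z_0^2}{\theta},\qquad k_e=\frac{\kappa}{\theta_0}.
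\end{gather}
In terms of $p=zv_k$ and $F_x$, Eq.~(\ref{veq}) becomes
\begin{equation}
\frac{dp}{ds}=-k^2\mu z_0^2F_x,\qquad\frac{dF_x}{ds}=\frac{\theta^2}{\mu}\,\frac{p}{z_0^2},
\end{equation}
with $p=1$ and $F_x=0$ at $s=0$. Both $\mu$ and $\theta^2/\mu$ have mean one over the phase $\Omega s$. So the primitives of $\mu-1$ and $\theta^2/\mu-1$ tend to zero uniformly as $\Omega\to\infty$. Integration by parts and Gronwall's inequality show that the solutions tend to those for $z_0$, uniformly for $k\le k_2$ and $s\le2S$. Beyond $2S$ the equations are identical. Thus the spectrum in the window tends uniformly to that of $z_0$.

The remaining estimates do not depend on $\Omega$. For $s\le(1+\theta_0)S$ we have $\xi\le2\theta_0(s+1/\kappa)$, $z^2\le2z_0^2/\theta_0$ and $z^2dx\le2z_0^2ds$. For larger $s$ we have $z=z_0$ and $\xi\le s+1/\kappa$. Therefore
\begin{gather}
\delta=H_e^2\,O(\theta_0+S^{-2}),\\
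\int_0^\infty z\,dx=\int_0^\infty z_0\sqrt{\mu\theta}\,ds=O\big(\sqrt{\theta_0}+S^{-1}\big).
\end{gather}
We fix $H_e^2=\pi^2rA_s/2$, take $\theta_0$ small and $S$ large, and then take $\Omega$ large. By Eqs.~(\ref{small}) and (\ref{PTmodel}), {\em any $r$ and any spectrum (\ref{running}) in the window are reproduced to any accuracy by models satisfying (A-1) and (A-2) with arbitrarily small $\Delta\phi$.} The number of e-folds grows as $\ln(1/\theta_0)$, so it can exceed 60.

In these models the rapid oscillation of $\epsilon$ acts on long waves like a sound speed $1/\theta_0>1$. A superluminal sound speed is known to raise $r$~\cite{MV} and to weaken the Lyth bound~\cite{BG}. Since the true propagation speed is one, the price is paid on small scales. Indeed, Eq.~(\ref{main}) shows that $\Delta\phi\to0$ requires $k_1x_0>2/3$, or $P_m/P_0\gtrsim\cosh^2(2k_2/3k_1)$. For the observed window this is far outside the perturbative regime, so these models are not viable. They show that the small scale condition cannot be omitted, and that $\Delta\phi>\sqrt{r/2}$ does not follow from the background and linear equations alone.

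\section{Discussion}

We have studied the criteria (C-1)--(C-3) of Ref.~\cite{GGLT} for general canonical single field models. The running is not an obstruction by itself, since any smooth spectrum can be realized on the observed scales. What limits the excursion is the width of the range over which the scalar power is known to be small, together with a bound on the power at smaller scales. Under these conditions Eq.~(\ref{main}) holds for every potential, including those with steps, resonances and ultra-slow-roll phases.

The small scale bound is indispensable, but it enters only through a double logarithm. Even if the power rises to order one immediately beyond the observed range, fewer than 2.5 of the 9.2 e-folds in our example are lost. With the limits used in Eq.~(\ref{numbers}), a detection of $r\ge0.003$ would exclude $\Delta\phi<0.1M_{pl}$ in this whole class. The same applies to supergravity models whenever they reduce to one canonical field.

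The results have some limitations. The limit $P_0$ is imposed at every $k$ in the window, whereas the data constrain band averages, so Eq.~(\ref{numbers}) is conditional on this limit. Optimality has been shown only for small $r$ and up to an additive constant. The constant in Eq.~(\ref{upper}) is not optimized, and it exceeds the double logarithm for realistic $P_m$. Our potentials are defined implicitly, and we do not claim that they are natural. Additional fields, excited initial states and trajectories with turning points lie outside (A-1) and (A-2). The minimal excursion at large $r$ and finite $P_m$ remains to be determined.

\end{document}
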